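\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\def\co{\colon\thinspace}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}

\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Wh}{Wh}

\begin{document}

\title[A short proof of the uniqueness of aspherical fillings]{A short proof
of the uniqueness of aspherical fillings of subcritical contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Barth, Geiges and Zehmisch that
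a simply connected contact manifold of dimension at least five which
bounds a subcritical Stein domain has only one symplectically aspherical
filling up to diffeomorphism. Their moduli space of holomorphic spheres,
which was used to produce an epimorphism in homology, is shown to produce an
isomorphism, on all covering spaces at once. A single lemma on maps of
degree one then replaces the homological and homotopical computations of the
original proof. As an application, the theorem is extended to free
fundamental groups and to solvable ones with trivial Whitehead group.
\end{abstract}

\maketitle


\section{Introduction}
This note concerns the smooth classification of the symplectic fillings
of a closed, connected contact manifold $(M,\xi)$ of dimension $2n-1$.
Contact structures are cooriented, and fillings are strong, compact and
connected. Since blowing up changes a filling without touching its
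boundary, one restricts attention to fillings $(W,\omega)$ that are
\emph{symplectically aspherical}, meaning that $\omega$ integrates to zero
over every smooth map $S^2\rightarrow W$.

For the standard contact sphere and $n\geq 3$, every such filling is
diffeomorphic to the ball. This is the theorem of Eliashberg, Floer and
McDuff \cite[Theorem~1.5]{mcdu91}; see \cite{gnw16} and
\cite[Section~5.1]{zhou26} for other proofs. Oancea and Viterbo
\cite{oavi12} found homological restrictions on fillings when the ball is
replaced by a \emph{subcritical} Stein domain, one whose Stein handles
all have index less than~$n$. The diffeomorphism type was
determined in \cite[Theorem~1.5]{bgz}.

\begin{thm}[Barth--Geiges--Zehmisch]
\label{thm:main}
Suppose that $(M,\xi)$ is simply connected, of dimension $2n-1\geq 5$, and
has a subcritical Stein filling. Then any two symplectically aspherical
fillings of $(M,\xi)$ are diffeomorphic.
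\end{thm}

Our purpose is to give a simpler proof. We know of two earlier ones.
Both begin with Cieliebak's theorem that the subcritical filling splits
as $V_0\times D^2$, and both end with the $h$-cobordism theorem.
The work lies in showing that $V_0\times D^2$ embeds into any
symplectically aspherical filling $W$ by a homotopy equivalence.

In \cite{bgz}, holomorphic spheres yield an epimorphism
$H_*(V_0)\rightarrow H_*(W)$. Injectivity is extracted from the
bound on the handle indices, by duality and an analysis of torsion in
the borderline degree. The result is then carried over to a
cobordism by chasing a diagram of seven spaces, once for the fundamental
group and once for homology. Zhou \cite{zhou23} does without the index bound,
but he uses filtered symplectic cohomology, with its product and K\"unneth
formula, and Floer theory on covering spaces. We show that
the spheres give the required embedding directly.

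\begin{thm}
\label{thm:iso}
Let $V_0$ be a connected Liouville domain of dimension $2n-2\geq 2$. Write
$W_0$ for $V_0\times D^2$ with corners rounded, and $(M,\xi)$ for
its contact boundary. For every symplectically aspherical filling
$(W,\omega)$ of $(M,\xi)$ there is a smooth embedding $W_0\subset\Int(W)$
such that, for every connected covering $q\co W'\rightarrow W$, the
inclusion $q^{-1}(W_0)\subset W'$ induces isomorphisms on all integral
homology groups.
\end{thm}

This is proved in Section~\ref{section:iso}, and Theorem~\ref{thm:main}
is deduced from it in Section~\ref{section:main}.

The idea is as follows. The spheres sweep out the completion $Z$ of $W$
by an evaluation map $\ev\co\MM\times\C\rightarrow Z$ of degree one.
This makes $H_*(Z)$ a direct summand of $H_*(\MM\times\C)$, \emph{compatibly
with restriction to open subsets of~$Z$}. The end of $Z$ contains an open
thickening $U$ of $V_0$ which each sphere meets in a single disc, so the
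inclusion $\ev^{-1}(U)\subset\MM\times\C$ is a homotopy equivalence.
Thus $H_*(U)\rightarrow H_*(Z)$ is a direct summand of an
isomorphism, and hence an isomorphism.

No index bound and no distinction between degrees enter this argument.
It pulls back to coverings, so it also takes care of the
fundamental group. On the analytic side, Hurwitz's theorem from
one-variable complex analysis, applied to a single bubble, takes the
place of stable maps and positivity of intersections.

\begin{rem}
The geometric set-up is not new. The ambient manifold, the moduli
space, the computation of the degree and the translated copy of $W_0$ are
those of \cite{bgz}, which builds on \cite{mcdu91,geze12}. We prove
all that we need about them. The splitting of homology by maps of degree one
is classical, see \cite[Section~VIII.10]{dold72} and
\cite[Lemma~2.2]{wall99}. The product structure of the evaluation map
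over a neighbourhood of a hypersurface is used in \cite[Section~3.1]{gkz}.
For a different filling problem, injectivity in homology is derived
from evaluation maps in \cite[Section~6]{zhou25}. The Seifert--van Kampen
step in Section~\ref{section:main} also occurs in~\cite{zhou21}.

Beyond textbook topology, the proof of Theorem~\ref{thm:main} quotes
Cieliebak's theorem, the $h$-cobordism theorem, and two basic facts
about holomorphic spheres. Each is stated where it is used.
\end{rem}

The results of \cite{bgz} on non-trivial fundamental groups
required separate arguments for coverings, handle decompositions and simple
spaces. In Section~\ref{section:applications} we obtain the following
common generalisation of several of them. Here $\Wh$ denotes the Whitehead
group.

\begin{cor}
\label{cor:pi}
Let $M$, $W_0$ and $W$ be as in Theorem~\ref{thm:iso}.
\begin{itemize}
\item[(a)] The homomorphism $\pi_1(M)\rightarrow\pi_1(W)$ is surjective,
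and its kernel is a perfect group.
\item[(b)] If this kernel is trivial, then $W$ is the union of $W_0$
and an $h$-cobordism. If also $n\geq 3$ and $\Wh(\pi_1(M))=0$, then
$W$ is diffeomorphic to~$W_0$.
\end{itemize}
\end{cor}


\section{Proof of Theorem~\ref{thm:iso}}
\label{section:iso}

\subsection{A partial compactification}
Let $V=V_0\cup([1,\infty)\times\partial V_0)$ be the completion of~$V_0$,
with Liouville form $\lambda$ and coordinate $r\geq 1$ on the end.
Give $V\times\C$ the Liouville form
$\lambda+\frac{1}{2}(x\,\rmd y-y\,\rmd x)$, and let $D^2\subset\C$ be the
closed unit disc. We round corners so that $W_0\subset\Int(V_0\times D^2)$.
The Liouville flow identifies $(V\times\C)\setminus\Int(W_0)$
with $[0,\infty)\times M$.

After attaching a piece of the symplectisation of $M$ to $W$ and multiplying
$\omega$ by a positive constant, we may assume that $W$ and $W_0$ induce the
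same contact form on~$M$. This affects neither the diffeomorphism type of $W$
nor its asphericity. Choose an area form $\sigma$ on $\CP^1=\C\cup\{\infty\}$
equal to $\rmd x\wedge\rmd y$ on~$D^2$, and set
\[ \hat{Z}:=W\cup_M\bigl((V\times\CP^1)\setminus\Int(W_0)\bigr),\qquad
Z:=\hat{Z}\setminus(V\times\{\infty\}).\]
The forms $\omega$ and $\rmd\lambda+\sigma$ fit together to a symplectic form
$\Omega$ on~$\hat{Z}$. Since $Z=W\cup([0,\infty)\times M)$ deformation
retracts onto~$W$, the form $\Omega$ vanishes on~$\pi_2(Z)$.

As $D^2$ is convex, the projection to $\CP^1$ extends to a continuous map
\[ p\co\hat{Z}\longrightarrow\CP^1\quad\text{with}\quad p(W)\subset D^2.\]
Put $E:=\CP^1\setminus D^2$. Then $p^{-1}(E)=V\times E$.

Let $J_V$ be a $\rmd\lambda$-compatible almost complex structure on $V$
with $\rmd r\circ J_V=-\lambda$ on the end, so that $r$ is subharmonic
along $J_V$-holomorphic curves there. Let $J$ be an $\Omega$-compatible
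almost complex structure on $\hat{Z}$ that equals $J_V\oplus\rmi$
outside~$\Int(W)$.

\subsection{Spheres of degree one}
By a \emph{sphere} we now mean a non-constant $J$-holomorphic map
$u\co\CP^1\rightarrow\hat{Z}$. Every sphere has positive $\Omega$-area.
We write $pu$ for $p\circ u$.

\begin{lem}
\label{lem:spheres}
Let $u$ be a sphere.
\begin{itemize}
\item[(i)] On the preimage of~$E$, the map $pu$ is holomorphic and nowhere
locally constant. It takes each value in $E$ exactly $\deg(pu)$ times,
counted with multiplicity, and $\deg(pu)\geq 1$.
\item[(ii)] If $u$ misses $\Int(W)$, or if it meets
$(V\setminus V_0)\times\CP^1$, then its image is $\{v\}\times\CP^1$ for
some $v\in V$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The map $p$ is holomorphic on $V\times E$. Suppose that $pu$ equals
$a\in E$ on a non-empty open set. By the identity theorem the interior of
$(pu)^{-1}(a)$ is closed, so $u$ maps into $V\times\{a\}$.
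This is impossible, since $\Omega$ is exact there. Hence the preimages of any
$a\in E$ are isolated, and their multiplicities add up to $\deg(pu)$.
The value $\infty$ is taken because $\Omega$ vanishes on~$\pi_2(Z)$.

(ii) If $u$ misses $\Int(W)$, its $V$-component is a holomorphic map from
$\CP^1$ to an exact symplectic manifold, and so is constant.
If $u$ meets $(V\setminus V_0)\times\CP^1$, then $r\circ u$ attains a
maximum on the preimage of this set. By the maximum principle, the points
where it does so form an open and closed subset of~$\CP^1$. So $u$ misses~$W$.
\end{proof}

Fix $v_*\in V\setminus V_0$, and let $A\in H_2(\hat{Z})$ be the class of
$\{v_*\}\times\CP^1$. For a sphere $u$ in class $A$ we have $\deg(pu)=1$, so
by Lemma~\ref{lem:spheres}~(i)
\begin{equation}
\label{eqn:bihol}
pu\co (pu)^{-1}(E)\longrightarrow E\quad\text{is biholomorphic.}
\end{equation}
Let $\MM$ be the space of spheres $u$ in class $A$ with
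\begin{equation}
\label{eqn:normal}
pu(a)=a\quad\text{for}\quad a\in\{-2,2,\infty\},
\end{equation}
equipped with the $C^{\infty}$-topology.

We use two standard facts from~\cite{mcsa12}. A sphere is called
\emph{regular} if its linearised Cauchy--Riemann operator is surjective.

\begin{itemize}
\setlength\itemsep{.3em}
\item[(F1)] \emph{Regularity} \cite[Theorem~3.1.6 and Remark~3.2.3]{mcsa12}.
For a generic choice of $J$ on $\Int(W)$, every sphere that meets $\Int(W)$
and is not multiply covered is regular. If all spheres in class $A$ are
regular, they form an oriented manifold of dimension $2n+2c_1(A)$.
\item[(F2)] \emph{Bubbling} \cite[Sections~4.1 and~4.2]{mcsa12}.
Let $(u_{\nu})$ be a sequence of spheres in class $A$ with images in a
fixed compact set, and without a $C^{\infty}$-convergent subsequence.
Then there is a point $\zeta\in\CP^1$ with the following property. In a
holomorphic coordinate centred at~$\zeta$, for a subsequence and suitable
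$z_{\nu}\rightarrow 0$ and $\varepsilon_{\nu}\searrow 0$, the maps
$z\mapsto u_{\nu}(z_{\nu}+\varepsilon_{\nu}z)$ converge locally
uniformly on $\C$ to the restriction of a sphere.
\end{itemize}
From now on, $J$ is chosen as in~(F1).

\begin{prop}
\label{prop:manifold}
The space $\MM$ is an oriented $(2n-2)$-manifold without boundary.
\end{prop}

\begin{proof}
By (\ref{eqn:bihol}), a sphere in class $A$ is not multiply covered. If it
meets $\Int(W)$, it is regular by~(F1). Otherwise it parametrises some
$\{v\}\times\CP^1$. Its linearised operator is then the Dolbeault operator
of $\OO^{n-1}\oplus\OO(2)$, which is surjective. We also see that
$c_1(A)=2$, so the spheres in class $A$ form an oriented manifold of
dimension $2n+4$.

On this manifold, the map $u\mapsto(pu(-2),pu(2),pu(\infty))\in(\CP^1)^3$ is
a submersion along~$\MM$. This follows from (\ref{eqn:bihol}), because
M\"obius transformations of the domain move three points independently.
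Hence $\MM$ is a regular fibre.
\end{proof}

A proper map $f\co N\rightarrow Y$ between oriented $m$-manifolds without
boundary has \emph{degree one} if, for each $y\in Y$, it sends the orientation
class in $H_m(N,N\setminus f^{-1}(y))$ to that in $H_m(Y,Y\setminus\{y\})$.
For connected $Y$ it suffices to check this at one point.

\begin{prop}
\label{prop:ev}
The evaluation map $\ev\co\MM\times\C\rightarrow Z$, $(u,z)\mapsto u(z)$,
is proper. It has degree one for a suitable orientation of~$\MM$.
\end{prop}

\begin{proof}
By (\ref{eqn:bihol}) and (\ref{eqn:normal}), each $u\in\MM$ satisfies
\begin{equation}
\label{eqn:preimage}
(pu)^{-1}(a)=\{a\}\quad\text{for}\quad a\in\{-2,2,\infty\}.
\end{equation}
In particular, $u(z)$ lies in $Z$ precisely when $z\neq\infty$. So $\ev$ is
well defined, and for properness it suffices to show that any sequence
$(u_{\nu})$ in $\MM$ whose members meet a fixed compact set has a convergent
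subsequence.

The complement of $(V\setminus V_0)\times\CP^1$ in $\hat{Z}$ is compact,
so by Lemma~\ref{lem:spheres}~(ii) the images of the $u_{\nu}$ stay in a
compact set. If no subsequence converges, then (F2) provides a point $\zeta$
and a limit sphere~$b$. By Lemma~\ref{lem:spheres}~(i), the map $pb$ takes
all three values $-2,2,\infty$. Two of them, say $a_1\neq a_2$, differ from
$pb(\infty)$ and are therefore taken on~$\C$. Near the points where this
happens, $pb$ is holomorphic and non-constant. By Hurwitz's theorem, the
maps $pu_{\nu}$ of the subsequence eventually take the values $a_1$ and $a_2$
at points converging to~$\zeta$. Now (\ref{eqn:preimage}) gives
$a_1=\zeta=a_2$, a contradiction.

For $v$ near $v_*$ and $z\in\C$, Lemma~\ref{lem:spheres}~(ii) and
(\ref{eqn:normal}) show that the only element of $\MM$ passing through $(v,z)$
is the inclusion of $\CP^1$ as $\{v\}\times\CP^1$. So $\ev$ is bijective over a
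neighbourhood of $(v_*,0)$, and by invariance of domain it is a homeomorphism
there. Its degree is thus~$\pm1$.
\end{proof}

\subsection{A homology isomorphism}
The following lemma is the main point of the proof.

\begin{lem}
\label{lem:transfer}
Let $f\co N\rightarrow Y$ be a proper map of degree one between oriented
$m$-manifolds without boundary, and let $U\subset Y$ be open. If the inclusion
$f^{-1}(U)\subset N$ induces isomorphisms in homology, then so does the
inclusion $i\co U\subset Y$.
\end{lem}

\begin{proof}
For any open set $O\subset Y$, the restriction $f^{-1}(O)\rightarrow O$ is
proper and of degree one. Poincar\'e duality with compact supports
\cite[Theorem~3.35]{hatc02} defines the transfer
\[ f_!\co H_k(O)\cong H^{m-k}_c(O)\stackrel{f^*}{\longrightarrow}
H^{m-k}_c(f^{-1}(O))\cong H_k(f^{-1}(O)).\]
For compact $K\subset O$, the orientation classes $\mu$ along $f^{-1}(K)$ and
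$\mu_K$ along $K$ satisfy $f_*\mu=\mu_K$, since this holds at every point
of~$K$ \cite[Lemma~3.27]{hatc02}. Hence
$f_*(\mu\cap f^*\alpha)=\mu_K\cap\alpha$ for
$\alpha\in H^{m-k}(O,O\setminus K)$, which says that $f_*f_!=\mathrm{id}$.

An inclusion of open sets acts on $H_c^*$ by extension by zero. This
commutes with~$f^*$, and under Poincar\'e duality it corresponds to the
induced map in homology. We obtain a commutative diagram
\[ \begin{CD}
H_k(U)   @>{f_!}>> H_k(f^{-1}(U)) @>{f_*}>> H_k(U)\\
@V{i_*}VV          @VV{\cong}V              @VV{i_*}V\\
H_k(Y)   @>{f_!}>> H_k(N)         @>{f_*}>> H_k(Y)
\end{CD} \]
in which both rows compose to the identity. The left square shows that $i_*$
is injective, and the right square that it is surjective.
\end{proof}

We apply this to the open set
\[ U:=V\times\Delta=p^{-1}(\Delta)\subset Z,\quad\text{where}\quad
\Delta:=\{|z-2|<1\}\subset E.\]
By (\ref{eqn:bihol}), the map
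\[ \ev^{-1}(U)\longrightarrow\MM\times\Delta,\qquad
(u,z)\longmapsto(u,pu(z)),\]
is a continuous bijection, and so a homeomorphism by invariance of domain.
By (\ref{eqn:normal}) it is the identity on $\MM\times\{2\}$. Thus
$\MM\times\{2\}$ is a strong deformation retract of $\ev^{-1}(U)$, as well
as of $\MM\times\C$. By Lemma~\ref{lem:transfer}, the inclusion $U\subset Z$
induces isomorphisms in homology.

\subsection{Coverings, and end of the proof}
\label{subsection:end}
Let $q\co Z'\rightarrow Z$ be a connected covering. Its pull-back under $\ev$
is a covering $N'$ of $\MM\times\C$, which comes with a map
$N'\rightarrow Z'$. Over each sheet of an evenly covered open set, this map is
a copy of the corresponding restriction of~$\ev$. So it is proper and of
degree one. The two deformation retractions lift to~$N'$, and
Lemma~\ref{lem:transfer} shows that $q^{-1}(U)\subset Z'$ induces
isomorphisms in homology.

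Write $W_0+2$ for the translate of $W_0\subset V\times\C$ by $2$ in
the $\C$-direction. It lies in~$U$. Both $W_0+2$ and $U$ include into
$V\times\C$ by homotopy equivalences, so $W_0+2\subset U$ is a homotopy
equivalence. For large~$T$, the interior of
\[ W_1:=W\cup([0,T]\times M)\subset Z\]
contains $W_0+2$. The manifold $W_1$ is diffeomorphic to $W$ and is a
deformation retract of~$Z$. Since homotopy equivalences pull back to homotopy
equivalences of covering spaces, the embedding $W_0+2\subset\Int(W_1)$ has
the property claimed in Theorem~\ref{thm:iso}.\qed


\section{Proof of Theorem~\ref{thm:main}}
\label{section:main}
Cieliebak's theorem \cite{ciel02}, \cite[Section~14.4]{ciel12} says that a
subcritical Stein domain of dimension $2n$ is deformation equivalent to
$V_0\times D^2$, with corners rounded, for some Stein domain $V_0$ of
dimension $2n-2$. By Gray stability we may therefore take $(M,\xi)$ to be the
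boundary of a domain $W_0$ as in Theorem~\ref{thm:iso}.

The connected manifold $V_0$ has non-empty boundary, so $V_0$ and $W_0$ have
handle decompositions with handles of index at most $2n-3$. Dually, $W_0$ is
built on $M$ from handles of index at least~$3$. Thus
\begin{equation}
\label{eqn:pi}
\pi_1(M)\longrightarrow\pi_1(W_0)\quad\text{is an isomorphism,}
\end{equation}
and in the present case $W_0$ is simply connected.

Let $W$ be a symplectically aspherical filling, with $W_0\subset\Int(W)$ as in
Theorem~\ref{thm:iso}. The preimage of $W_0$ in the universal cover of $W$
has one component for each element of $\pi_1(W)$. By Theorem~\ref{thm:iso}
in degree zero, it is connected. So $W$ is simply connected.

Now $X:=W\setminus\Int(W_0)$ is a connected cobordism between two copies
of~$M$. The Seifert--van Kampen theorem gives $\pi_1(X)\cong\pi_1(W)=1$,
and by excision
\[ H_*(X,\partial W_0)\cong H_*(W,W_0)=0.\]
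The $h$-cobordism theorem \cite[Theorem~9.1]{miln65} states that a compact
cobordism of dimension at least six is a product if it is simply connected,
has simply connected ends, and has vanishing homology relative to one end.
So $X$ is a collar, and $W$ is diffeomorphic to~$W_0$.\qed


\section{Applications of Theorem~\ref{thm:iso}}
\label{section:applications}
Nothing in this section is needed for Theorem~\ref{thm:main}.

\subsection{Proof of Corollary~\ref{cor:pi}}
(a) We use the embedding from Section~\ref{subsection:end}. The composite
inclusion
\[ W_0+2\subset(0,\infty)\times M\subset V\times\C\]
is a homotopy equivalence. The second inclusion is an isomorphism on $\pi_1$
by~(\ref{eqn:pi}), whose proof did not use simple connectivity. Hence so is the
first. Under this identification, $W_0\subset W$ and $M\subset W$
induce the same homomorphism of fundamental groups.

By Theorem~\ref{thm:iso}, the preimage $W_0'$ of $W_0$ in the universal
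cover $\widetilde{W}$ is connected and has $H_1(W_0')=0$. The first property
says that our homomorphism is surjective. Its kernel is then $\pi_1(W_0')$,
which is perfect by the second.

(b) Set $X:=W\setminus\Int(W_0)$ as before. By assumption and
(\ref{eqn:pi}), the inclusions of $W_0$, $\partial W_0$ and $M$ into $W$ are
isomorphisms on~$\pi_1$. By Seifert--van Kampen, so is $X\subset W$. The
preimages of these four spaces in $\widetilde{W}$ are therefore their
universal covers. Excision and Theorem~\ref{thm:iso} give
$H_*(\widetilde{X},\partial\widetilde{W}_0)=0$, so $\partial W_0\subset X$ is
a homotopy equivalence by Whitehead's theorem. Duality with local
coefficients \cite[Theorem~2.1]{wall99} yields
\[ H_k(\widetilde{X},\widetilde{M})\cong
H^{2n-k}\bigl(X,\partial W_0;\Z[\pi_1(X)]\bigr)=0\]
for all~$k$, so $M\subset X$ is a homotopy equivalence, too. Thus $X$ is an
$h$-cobordism. By the $s$-cobordism theorem \cite{kerv65}, an $h$-cobordism
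of dimension at least six is a product if its fundamental group has trivial
Whitehead group.\qed

\subsection{Examples}
The kernel in Corollary~\ref{cor:pi} is trivial whenever $\pi_1(M)$ has no
non-trivial perfect subgroup, for instance if it is solvable or free.

\begin{ex}
Let $W_0$ be the ball $D^{2n}$, $n\geq 3$, with $k$ Stein $1$-handles
attached. Its boundary is the connected sum of $k$ copies of
$S^1\times S^{2n-2}$. The fundamental group is free, and so has trivial
Whitehead group~\cite{stal65}. Hence every symplectically aspherical filling
of this contact manifold is diffeomorphic to~$W_0$. For $k\geq 2$ this is not
covered by the uniqueness theorems of \cite{bgz} or~\cite{zhou23}.
\end{ex}

\begin{rem}
(1) Suppose that $W_0$ has the homotopy type of a complex of dimension at most
$n-1$. Then Theorem~\ref{thm:iso} gives $H_k(W)=0$ for $k\geq n$, and
\[ H_k(W,M)\cong H^{2n-k}(W)\cong H^{2n-k}(W_0)=0\quad\text{for $k\leq n$.}\]
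So $H_k(M)\rightarrow H_k(W)$ is an isomorphism for $k\leq n-1$. Together with
Corollary~\ref{cor:pi}~(a), this recovers \cite[Theorem~1.2]{bgz}.

(2) The kernel is trivial if $W$ is itself a subcritical Stein filling, by
the argument for~(\ref{eqn:pi}). It is also trivial if $M$ is a simple space,
since then $\pi_1(M)$ is abelian. Thus Corollary~\ref{cor:pi} contains
\cite[Theorems~1.6 and~1.7]{bgz}. It also contains the statement in
\cite[Theorem~1.2]{zhou23} on the diffeomorphism type of compact
symplectically aspherical fillings.
\end{rem}


\end{document}
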